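\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\equivH}{equivH}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[A Rationality Criterion]{A Rationality Criterion for Shift Invariant Monomial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
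Motivated by a problem of Maraj and Nagel, we determine when an algebra generated by the shifts of finitely many monomials has a rational equivariant Hilbert series. This is the case if and only if the postulation numbers of the algebras in its filtration grow at most linearly. In particular, the series is rational whenever these algebras are normal, are Koszul, or have linearly bounded regularity. We also show that the series is always meromorphic on the product of the complex plane and the unit disc, and that it is either rational or differentially transcendental. The proof combines an infinite automaton with the method of Borel and Dwork.
\end{abstract}

\maketitle

\section{Introduction}

Ideals in $\K[x_{i,j} \mid i\in[c],\, j\in\N]$ that are invariant under permutations of the second index are finitely generated up to symmetry (see \cite{C,HS}). In \cite{NR}, Nagel and R\"omer assembled the Hilbert series of the truncations of such an ideal into an equivariant Hilbert series and proved that it is rational. Another proof, using regular languages, was given in \cite{KLS} (see also \cite{SS}), and modules were treated in \cite{N}. These results rest on noetherianity up to symmetry.

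In \cite{MN2}, continuing their work on hierarchical models \cite{MN1}, Maraj and Nagel turned to algebras that are invariant only under the shift $x_{i,j}\mapsto x_{i,j+1}$. Here noetherianity fails: they showed that the presentation ideal of $\K[x_ix_{i+1},x_ix_{i+2}\mid i\in\N]$ is not finitely generated up to shift. They established rationality for certain algebras generated by quadratic monomials, and for Segre products of these, by finding regular languages of normal forms. They left open how far this extends to arbitrary shift invariant monomial algebras.

We answer this question by a necessary and sufficient condition. Let $G$ be a finite set of monomials of the same degree, and let $A_n$ be generated by the first $n$ shifts of $G$. The postulation number $a(A_n)$ is the last degree in which the Hilbert function of $A_n$ differs from its Hilbert polynomial. Our main result (see Theorem \ref{thm:main}) is
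\[
\sum_{n\ge1}H_{A_n}(t)s^n \text{ is rational}
\iff
a(A_n)\le Cn \text{ for some $C$ and all $n$}.
\]
Necessity is easy, and the content lies in sufficiency. The condition concerns one algebra at a time, and commutative algebra offers many ways to check it. Thus the series is rational if the algebras $A_n$ are normal, or seminormal, or Koszul, or if their Castelnuovo--Mumford regularity grows at most linearly (see Corollary \ref{cor:classes}). No normal forms or Gr\"obner bases are required, and the presentation ideals need not stabilize. The criterion also decides when a Segre product of two such filtrations has a rational series (see Corollary \ref{cor:Segre}).

Furthermore, we describe what happens if the condition fails. The series is always meromorphic for $s\in\C$ and $|t|<1$ (see Theorem \ref{thm:mero}). If it is not rational, then it satisfies no algebraic differential equation in $s$, and it has no holomorphic continuation to any point $(0,t_0)$ with $|t_0|=1$ (see Theorem \ref{thm:dichotomy}).

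The strategy is that of Dwork's proof of the rationality of zeta functions \cite{D}, which extends a criterion of Borel \cite{B}, with the operator viewpoint of Serre \cite{Se}. We carry it out over the field $\Q(t)$. The monomials of $A_n$ are the accepted paths of an infinite automaton whose transition matrix has finite rank modulo every power of $t$. This forces the Hankel determinants of the sequence $(H_{A_n})$ to vanish to very high order at $t=0$. The postulation numbers control the same determinants at $t=\infty$, and comparing the two estimates shows that the determinants are zero.

The article is structured as follows. Section \ref{sec:basic} fixes notation. The automaton is constructed in Section \ref{sec:automata}, and the criterion is proved in Section \ref{sec:criterion}. Its applications are in Section \ref{sec:classes}. Meromorphic continuation and the dichotomy are the subject of Section \ref{sec:dichotomy}. Section \ref{sec:example} gives a filtration whose postulation numbers grow exponentially, so both alternatives occur.

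\section{Basic Concepts}\label{sec:basic}

We refer to \cite{BH,BG} for background on graded and monomial algebras. Let $\K$ be any field, and fix $c\in\N$. We write $[n]=\{1,\ldots,n\}$ and $\K[X_{[c]\times[n]}]=\K[x_{i,j}\mid i\in[c],\,j\in[n]]$. The variables $x_{1,j},\ldots,x_{c,j}$ form \emph{column} $j$. The shifts are the $\K$-algebra homomorphisms with $\sh_k(x_{i,j})=x_{i,j+k}$. For a monomial $b$, the symbol $\deg b$ always means its degree in these variables, and $b_{[i,j]}$ is the factor of $b$ in the columns $i,\ldots,j$.

\begin{defn}\label{def:filtration}
Let $G$ be a set of $p\ge1$ monomials of degree $e\ge1$. Choose $\ell\ge1$ with $G\subset\K[X_{[c]\times[\ell+1]}]$. The \emph{filtration generated by $G$} is $\sA=(A_n)_{n\in\N}$, where
\[
A_n=\K[\sh_k(g)\mid g\in G,\ 0\le k<n].
\]
We set $A_0=\K$ and grade $A_n$ so that its generators have degree one. The \emph{equivariant Hilbert series} of $\sA$ is
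\[
\equivH_{\sA}(s,t)=\sum_{n\ge1}H_n(t)s^n,\qquad\text{where } H_n(t)=\sum_{j\ge0}\dim_{\K}[A_n]_j\,t^j.
\]
\end{defn}

This notation is in force throughout. The set $\Mon(A_n)$ of monomials in $A_n$ consists of the products of its generators, and it is a $\K$-basis of $A_n$. Since $A_n$ is a quotient of a polynomial ring in $pn$ variables, one has
\[
P_n(t):=(1-t)^{pn}H_n(t)\in\Z[t].
\]
The degree of a rational function in $t$ is the degree of its numerator minus that of its denominator. The \emph{postulation number} of $A_n$ is
\[
a(A_n)=\deg H_n=\deg P_n-pn.
\]
It is the largest integer $j$ for which $\dim_{\K}[A_n]_j$ differs from the value of the Hilbert polynomial at $j$ (see \cite[Section 4.1]{BH}).

\begin{ex}
If $G=\{x_1^2,x_1x_2\}$, then $A_n$ is a complete intersection of $n-1$ quadrics in $2n$ variables. Hence $H_n=(1+t)^{n-1}/(1-t)^{n+1}$ and $a(A_n)=-2$. Summing gives
\[
\equivH_{\sA}(s,t)=\frac{s}{(1-t)(1-t-s-st)}.
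\]
\end{ex}

The \emph{Hankel determinants} of a sequence $(h_n)_{n\ge0}$ are $\Delta_k=\det(h_{i+j})_{0\le i,j<k}$, with $\Delta_0=1$. We recall a classical result of Kronecker.

\begin{lm}\label{lem:Kronecker}
Let $(h_n)_{n\ge0}$ be a sequence in a field. Assume $\Delta_d\ne0$ and $\Delta_k=0$ for all $k>d$. Then there are $c_0,\ldots,c_{d-1}$, determined by $h_0,\ldots,h_{2d-1}$, such that $h_{n+d}=\sum_{i<d}c_ih_{n+i}$ for all $n\ge0$.
\end{lm}

\begin{proof}
As $\Delta_d\neq0$, there are unique $c_i$ such that $h'_n=h_{n+d}-\sum_{i<d}c_ih_{n+i}$ vanishes for $0\le n<d$. Suppose $n\ge d$ is minimal with $h'_n\ne0$. In $\Delta_{n+1}$, column operations replace each column $j\ge d$ by $(h'_{i+j-d})_i$. The resulting matrix is block triangular, and its second diagonal block has zeros above the antidiagonal. So $\Delta_{n+1}=\pm\Delta_d\,(h'_n)^{n+1-d}\ne0$, a contradiction.
\end{proof}

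\section{Monomials and Automata}\label{sec:automata}

We test whether a monomial lies in $A_n$ by reading it column by column. As in the usual subset construction for automata, we remember all the ways in which a partial factorization can reach into the next $\ell$ columns. The number of possibilities is bounded in terms of the degree of these columns alone.

\begin{defn}\label{def:automaton}
A \emph{window} is a monomial in $\K[X_{[c]\times[\ell]}]$, and a \emph{letter} is a monomial in the variables of column $\ell+1$. A \emph{state} is a pair $q=(W,S)$, where $W$ is a window and $S$ is a set of monomials dividing $W$. Its \emph{size} is $|q|=\deg W$. The state is \emph{initial} if $S=\{1\}$ and \emph{accepting} if $W\in S$.

Given a state $q=(W,S)$ and a letter $y$, write $Wy=z\cdot\sh_1(W')$ with $z$ in column $1$ and $W'$ a window. Put
\[
S'=\{v' \text{ dividing } W' \mid z\cdot\sh_1(v')\in v\cdot\Mon(A_1)\text{ for some }v\in S\}.
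\]
We call $q'=(W',S')$ the \emph{successor} of $q$ under $y$, and we write $q\to q'$.
\end{defn}

The letter $y$ can be read off from the last column of $W'$, and $|q'|\ge\deg y$. Let $Q$ be the set of all states, and let $Q_m=\{q\in Q\mid |q|<m\}$. Each set $Q_m$ is finite.

If the columns of a window $W$ have degrees $d_1,\ldots,d_\ell$, we set
\[
\lambda(W)=\sum_{i=1}^{\ell}(\ell-i)d_i\qquad\text{and}\qquad\mu(W)=\sum_{i=1}^{\ell}(i-1)d_i.
\]

\begin{lm}\label{lem:paths}
For every $n\ge0$, there is a bijection between $\Mon(A_n)$ and the set of paths $q_0\to\cdots\to q_n$ from an initial state to an accepting state. If $b$ corresponds to the path with states $q_j=(W_j,S_j)$, then
\begin{equation}\label{eq:degree}
\ell\deg b=\lambda(W_0)+\sum_{j=0}^n|q_j|+\mu(W_n).
\end{equation}
\end{lm}

\begin{proof}
A path of length $n$ that begins in an initial state is the same as a window $W_0$ followed by $n$ letters. So these paths correspond bijectively to the monomials $b$ in $\K[X_{[c]\times[n+\ell]}]$, by means of $\sh_j(W_j)=b_{[j+1,j+\ell]}$. We claim that
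\begin{equation}\label{eq:meaning}
S_j=\{v\text{ dividing }W_j\mid b_{[1,j]}\cdot\sh_j(v)\in A_j\}.
\end{equation}
This is true for $j=0$ because $A_0=\K$.

Assume it holds for some $j<n$, and write $W_jy=z\cdot\sh_1(W_{j+1})$ as in Definition \ref{def:automaton}. Let $v'$ divide $W_{j+1}$. The monomial
\[
b_{[1,j+1]}\cdot\sh_{j+1}(v')=b_{[1,j]}\cdot\sh_j\big(z\cdot\sh_1(v')\big)
\]
lies in $A_{j+1}$ if and only if it equals $u\cdot\sh_j(g)$ for some $u\in\Mon(A_j)$ and $g\in\Mon(A_1)$. Here $u$ involves only the first $j+\ell$ columns, and $\sh_j(g)$ involves none of the first $j$ columns. So the equality means that $u=b_{[1,j]}\cdot\sh_j(v)$ for a window $v$ with $vg=z\cdot\sh_1(v')$. Such a window divides $W_jy$, and hence it divides $W_j$. By induction, $u\in A_j$ is then equivalent to $v\in S_j$. This proves \eqref{eq:meaning} for $j+1$.

Taking $j=n$ and $v=W_n$ shows that $b\in A_n$ if and only if $q_n$ is accepting.

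Finally, each $k\in[n+\ell]$ lies in the interval $[j+1,j+\ell]$ for exactly $\ell$ integers $j$. Of these, $\max\{\ell-k,0\}$ are negative and $\max\{k-n-1,0\}$ exceed $n$. This gives \eqref{eq:degree}.
\end{proof}

Let $\tau$ be a variable with $t=\tau^{e\ell}$. Define a row vector $\alpha$, a matrix $M$ and a column vector $\beta$, all indexed by $Q$, as follows. For $q=(W,S)$, put
\begin{align*}
\alpha_q&=\tau^{\lambda(W)+|q|}&&\text{if $q$ is initial},\\
M_{q,q'}&=\tau^{|q'|}&&\text{if $q\to q'$},\\
\beta_q&=\tau^{\mu(W)}&&\text{if $q$ is accepting}.
\end{align*}
All other entries are zero. A monomial $b\in[A_n]_j$ has $\deg b=ej$, so Lemma \ref{lem:paths} yields the following formula.

\begin{prop}\label{prop:matrix}
For every $n\ge0$, one has $H_n(\tau^{e\ell})=\alpha M^n\beta$ in $\Z[[\tau]]$. Modulo $\tau^N$, this equality remains true if $\alpha$, $M$ and $\beta$ are restricted to the finite set $Q_N$.
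\end{prop}

\begin{proof}
By \eqref{eq:degree}, the path corresponding to $b$ contributes $\tau^{\ell\deg b}$ to $\alpha M^n\beta$. If the path meets a state outside $Q_N$, this contribution is divisible by $\tau^N$.
\end{proof}

\section{A Rationality Criterion}\label{sec:criterion}

From now on, $\Delta_k=\det(H_{i+j})_{0\le i,j<k}\in\Z[[t]]$. The next estimate holds for every $G$. It shows that the order of $\Delta_k$ at $t=0$ eventually exceeds every multiple of $k^2$.

\begin{prop}\label{prop:order}
Let $m\in\N$ and $r=\#Q_m$. For every $k>r$, the order of vanishing of $\Delta_k$ at $t=0$ is at least
\[
\frac{m}{e\ell}\binom{k-r}{2}.
\]
\end{prop}

\begin{proof}
Put $N=m\binom{k-r}{2}$. We have to show that $\Delta_k\equiv0$ modulo $\tau^N$. By Proposition \ref{prop:matrix}, we may restrict $\alpha$, $M$ and $\beta$ to $Q_N$. Thus they are finite matrices over $\Z[\tau]$.

All but at most $r$ columns of $M$ are divisible by $\tau^m$. So every $j\times j$ minor of $M$, that is, every entry of $\bigwedge^jM$, is divisible by $\tau^{m\max\{j-r,0\}}$. Consider the vectors
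\[
\omega_j=\alpha\wedge\alpha M\wedge\cdots\wedge\alpha M^{j-1}.
\]
They satisfy $\omega_{j+1}=\alpha\wedge\big(\omega_j\cdot\bigwedge^jM\big)$. By induction, all coordinates of $\omega_k$ are divisible by $\tau$ raised to the power
\[
\sum_{j=1}^{k-1}m\max\{j-r,0\}=N.
\]
These coordinates are the $k\times k$ minors of the matrix $U$ with rows $\alpha,\alpha M,\ldots,\alpha M^{k-1}$. The matrix $(\alpha M^{i+j}\beta)_{0\le i,j<k}$ is the product of $U$ and the matrix with columns $\beta,M\beta,\ldots,M^{k-1}\beta$. The Cauchy--Binet formula completes the argument.
\end{proof}

We are ready to prove the criterion.

\begin{thm}\label{thm:main}
Let $\sA$ be the filtration generated by a finite set $G$ of monomials of the same degree. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\equivH_{\sA}(s,t)$ is a rational function.
\item[(b)] There is a constant $C$ such that $a(A_n)\le Cn$ for all $n\in\N$.
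\end{itemize}
More precisely, assume \textup{(b)} holds with $C\in\N_0$, and put $r=\#Q_m$ for $m=8e\ell(C+p)+1$. Then $(H_n)_{n\ge0}$ satisfies a linear recurrence over $\Q(t)$ of order at most $2r$, and $\equivH_{\sA}$ can be computed from $H_1,\ldots,H_{4r-1}$.
\end{thm}

\begin{proof}
Assume (a). Then there are $c_1,\ldots,c_d\in\Q(t)$ with $H_n=\sum_ic_iH_{n-i}$ for $n\gg0$. Hence $\deg H_n\le\max_i\deg c_i+\max_i\deg H_{n-i}$, which implies (b).

Assume (b). Then $\deg P_n\le(C+p)n$ for all $n\ge0$. Consider the polynomial
\[
D_k=\det(P_{i+j})_{0\le i,j<k}=(1-t)^{pk(k-1)}\Delta_k\in\Z[t].
\]
In each term of this determinant, the indices $i+j$ add up to $k(k-1)$. Thus
\[
\deg D_k\le(C+p)k(k-1).
\]
Now let $k\ge2r+1$. Then $k-r\ge k/2$ and $k-r-1\ge(k-1)/2$. By Proposition \ref{prop:order}, the order of $D_k$ at $t=0$ is at least
\[
\frac{m}{e\ell}\cdot\frac{k(k-1)}{8}>(C+p)k(k-1).
\]
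A nonzero polynomial cannot vanish to an order larger than its degree. So $\Delta_k=0$ for all $k>2r$. Lemma \ref{lem:Kronecker}, applied over $\Q(t)$, gives a recurrence of order at most $2r$ that is determined by $H_0=1,H_1,\ldots,H_{4r-1}$. This proves (a) and the last assertion.
\end{proof}

It is essential that $G$ be finite.

\begin{ex}
The algebra $\K[x_iy_j\mid i,j\in\N]$ is shift invariant, but it is not finitely generated up to shift. Its subalgebras $\K[x_iy_j\mid i,j\in[n]]$ are normal and Koszul, and their postulation numbers are negative. Nevertheless, their equivariant Hilbert series is not rational:
\[
\sum_{n\ge1}\sum_{j\ge0}\binom{n+j-1}{j}^2t^js^n=\frac{s}{\sqrt{(1-s-t)^2-4st}}.
\]
\end{ex}

\section{Algebras with a Rational Hilbert Series}\label{sec:classes}

Several standard properties of graded algebras imply Condition (b) of Theorem \ref{thm:main}. Let $I_n$ be the presentation ideal of $A_n$ in the polynomial ring on its $pn$ generators.

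\begin{cor}\label{cor:classes}
The equivariant Hilbert series of $\sA$ is rational if one of the following conditions holds for all $n\gg0$, where $C$ does not depend on $n$:
\begin{itemize}
\item[(a)] $A_n$ is normal or, more generally, seminormal.
\item[(b)] $\reg A_n\le Cn$.
\item[(c)] $A_n$ is Koszul.
\item[(d)] For some monomial order, which may depend on $n$, the initial ideal of $I_n$ is generated by monomials whose exponents are at most $C$.
\end{itemize}
\end{cor}

\begin{proof}
In each case we bound $a(A_n)$.

(a) Let $\mathcal M$ be the monoid of exponent vectors of $\Mon(A_n)$, and let $F$ be a face of the cone it spans. Seminormality means that $\mathcal M$ contains all points of the lattice $\Z(\mathcal M\cap F)$ in the relative interior of $F$, for every $F$ (see \cite[Chapters 2 and 4]{BG}). Decompose this relative interior into relatively open simplicial cones spanned by exponent vectors of generators. If such a cone is spanned by $v_1,\ldots,v_k$, then its lattice points have the generating function $f(t)/(1-t)^k$, where $f$ enumerates the lattice points in $\sum_i(0,1]v_i$. Since $\deg f=k$, the series $H_n$ is a finite sum of rational functions of degree zero. Hence $a(A_n)\le0$.

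(b) The minimal free resolution of $A_n$ has length at most $pn$. So $\deg P_n\le pn+\reg A_n$, that is, $a(A_n)\le\reg A_n$.

(c) The regularity of a Koszul algebra is at most its projective dimension over the polynomial ring of a minimal presentation (see \cite{ACI}). Thus $\reg A_n\le pn$, and (b) applies.

(d) By inclusion and exclusion, $P_n$ is a signed sum of powers of $t$ whose exponents are degrees of least common multiples of generators of the initial ideal. Hence $\deg P_n\le Cpn$.
\end{proof}

\begin{ex}
The monomial algebras in \cite[Sections 5--7]{MN2} are generated by quadratic monomials, that is, by the edges of graphs that may have loops. The binomials in a reduced Gr\"obner basis of $I_n$ are primitive. They come from closed walks whose edges belong alternately to the two terms (see \cite{St}). If an edge were used three times, then it would be used twice in the same direction, and the walk would split into two shorter ones. So Condition (d) holds with $C=2$.
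\end{ex}

As in the symmetric case \cite{NR}, rationality has consequences for multiplicities.

\begin{cor}
If $\sA$ satisfies the conditions of Theorem \ref{thm:main}, then the multiplicities of the algebras $A_n$ eventually satisfy a linear recurrence with constant coefficients.
\end{cor}

\begin{proof}
The dimension of $A_n$ is that of the $\Q$-span $V_n$ of its exponent vectors. Shifting maps $V_n/V_{n-1}$ onto $V_{n+1}/V_n$. So there are integers $\delta,\delta'$ with $\dim A_n=\delta n+\delta'$ for $n\gg0$. For these $n$, the polynomials $h_n=(1-t)^{\delta n+\delta'}H_n$ satisfy a linear recurrence over $\Q(t)$. Scale it so that its coefficients are polynomials that do not all vanish at $t=1$. Setting $t=1$ gives a nontrivial recurrence for the multiplicities $h_n(1)$.
\end{proof}

We next consider Segre products. Let $\sB=(B_n)_{n\in\N}$ be a second filtration as in Definition \ref{def:filtration}. Following \cite{MN2}, put
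\[
\equivH_{\sA\boxtimes\sB}(s_1,s_2,t)=\sum_{m,n\ge1}\sum_{j\ge0}\dim_{\K}[A_m]_j\cdot\dim_{\K}[B_n]_j\cdot t^js_1^ms_2^n.
\]

\begin{cor}\label{cor:Segre}
The series $\equivH_{\sA\boxtimes\sB}$ is rational if and only if both $a(A_n)$ and $a(B_n)$ are bounded above by a linear function of $n$. In particular, it is rational if all the algebras $A_n$ and $B_n$ are normal.
\end{cor}

\begin{proof}
Assume the linear bounds. By Theorem \ref{thm:main}, the coefficients of $t^j$ in $\equivH_{\sA}(s_1,t)$ and in $\equivH_{\sB}(s_2,t)$ form two linearly recurrent sequences in the field $\Q(s_1,s_2)$. Their termwise product is linearly recurrent as well, and its generating function is $\equivH_{\sA\boxtimes\sB}$.

Conversely, assume this series is rational. Then so is its coefficient of $s_2$. The first paragraph of the proof of Theorem \ref{thm:main} gives a linear bound on the postulation number of the Segre product $A_m\boxtimes B_1$. The Hilbert polynomial of this algebra is the product of those of its factors, and $[B_1]_j\ne0$ for all $j\ge0$. It follows that
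\[
a(A_m)\le\max\{a(A_m\boxtimes B_1),\,a(B_1),\,0\}.
\]
The argument for $\sB$ is the same.
\end{proof}

\section{Meromorphic Continuation and a Dichotomy}\label{sec:dichotomy}

In this section $G$ is arbitrary. Let $\D\subset\C$ be the open unit disc. For $t\in\D$, one has $|H_n(t)|\le(1-|t|)^{-pn}$. So $\equivH_{\sA}(s,t)$ converges if $|s|<(1-|t|)^p$.

\begin{thm}\label{thm:mero}
The series $\equivH_{\sA}(s,t)$ extends to a meromorphic function on $\C\times\D$. For each fixed $t\in\D$, it is a meromorphic function of $s\in\C$.
\end{thm}

\begin{proof}
Fix $\rho<1$ and $R>0$, and let $|\tau|<\rho$. We let $M$ act from the right on the Banach space of absolutely summable row vectors indexed by $Q$. The vector $\alpha$ lies in this space, and $\beta$ is a bounded linear functional on it. Both are holomorphic in $\tau$.

Write $M=M'+M''$, where $M'$ consists of the columns indexed by $Q_m$. Each row of $M$ has one entry $\tau^{|q'|}$ for each letter $y$, and $|q'|\ge\deg y$. Thus $M$ is bounded, and
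\[
\|M''\|\le\sum_y\rho^{(m+\deg y)/2}=\rho^{m/2}(1-\sqrt\rho)^{-c}.
\]
Letting $m$ grow shows that $M$ is holomorphic in $\tau$. Now fix $m$ so large that this bound is less than $1/R$. Then $T=(1-sM'')^{-1}$ is holomorphic for $|s|<R$ and $|\tau|<\rho$.

Factor $M'=UV$, where $U$ is the $Q\times Q_m$ submatrix of $M$ and $V$ is the $Q_m\times Q$ submatrix of the identity. For small $s$, Proposition \ref{prop:matrix} and the formula for the inverse of a finite rank perturbation give
\[
1+\equivH_{\sA}(s,\tau^{e\ell})=\alpha(1-sM)^{-1}\beta=\alpha T\beta+s\,\alpha TU\,(1-sVTU)^{-1}VT\beta.
\]
Here $VTU$ is a finite square matrix. So the right-hand side is a quotient of holomorphic functions on the polydisc $|s|<R$, $|\tau|<\rho$, with denominator $E(s,\tau)=\det(1-sVTU)$. Note that $E(0,\tau)=1$.

Replace $E$ by the product of the functions $E(s,\zeta\tau)$ with $\zeta^{e\ell}=1$. Then the numerator and the denominator are holomorphic functions of $s$ and $t=\tau^{e\ell}$, and the denominator still equals $1$ at $s=0$. Since $R$ and $\rho$ were arbitrary, both claims follow.
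\end{proof}

Taking principal parts, we see that for each $t\in\D$ and each $\eta>0$, the sequence $(H_n(t))_n$ agrees with a linearly recurrent sequence up to an error $O(\eta^n)$.

We call $y\in\C(t)[[s]]$ \emph{differentially algebraic} if $y$ and its derivatives with respect to $s$ are algebraically dependent over $\C(s,t)$. This includes all algebraic and all D-finite series. The next lemma is an easy non-archimedean case of Maillet's theorem on the growth of coefficients (compare \cite{Ma,SiS}). We include the standard argument.

\begin{lm}\label{lem:Maillet}
If $y=\sum_ny_ns^n\in\C(t)[[s]]$ is differentially algebraic, then $\deg y_n$ is bounded above by a linear function of $n$.
\end{lm}

\begin{proof}
Let $\theta=s\,\partial/\partial s$, and write $\mathbf y=(y,\theta y,\ldots,\theta^dy)$. For suitable $d$, there is a nonzero $\Phi\in\C(t)[s][Y_0,\ldots,Y_d]$ with $\Phi(\mathbf y)=0$. Choose one of least total degree in the $Y_i$, and put $\Phi_i=\partial\Phi/\partial Y_i$. By minimality, not all the series $\Phi_i(\mathbf y)$ are zero. Let $\nu$ be the least of their orders in $s$, and let $L_i\in\C(t)$ be the coefficient of $s^\nu$ in $\Phi_i(\mathbf y)$.

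Put $L(X)=\sum_iL_iX^i$ and $D=\max_i\deg L_i$. Then $\deg L(n)=D$ for all but finitely many integers $n$. Choose $N>\nu$ so that this holds for all $n>N$. Write $y=f+s^Nz$, where $f=\sum_{n\le N}y_ns^n$ and $z=\sum_{n\ge1}y_{n+N}s^n$. With $z_i=(\theta+N)^iz$ and $\mathbf f=(f,\theta f,\ldots,\theta^df)$, Taylor's formula gives
\[
0=\Phi(\mathbf f)+s^N\sum_i\Phi_i(\mathbf f)z_i+s^{2N}\Psi(s,z_0,\ldots,z_d)
\]
for some polynomial $\Psi$. One has $\Phi_i(\mathbf f)\equiv L_is^\nu$ modulo $s^{\nu+1}$, and $s$ divides each $z_i$. So the last two terms are divisible by $s^{N+\nu+1}$, and hence so is the polynomial $\Phi(\mathbf f)$. Dividing by $s^{N+\nu}$, we get
\[
L(\theta+N)z=s\,\Gamma(s,z_0,\ldots,z_d)
\]
for a polynomial $\Gamma$ with coefficients in $\C(t)$.

Choose $C\ge0$ such that these coefficients have degree at most $C+D$. Comparing coefficients of $s^n$ shows that $L(n+N)y_{n+N}$ is an integer linear combination of terms $\gamma\,y_{n_1+N}\cdots y_{n_j+N}$. Here $\gamma$ is a coefficient of $\Gamma$, all $n_i$ are positive, and $n_1+\cdots+n_j\le n-1$. Induction yields $\deg y_{n+N}\le Cn$ for all $n\ge1$.
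\end{proof}

We obtain a dichotomy in the spirit of the P\'olya--Carlson theorem \cite{Ca}.

\begin{thm}\label{thm:dichotomy}
If $\equivH_{\sA}(s,t)$ is not rational, then one has:
\begin{itemize}
\item[(a)] It is not differentially algebraic. In particular, it is neither algebraic nor D-finite.
\item[(b)] There is no $t_0$ with $|t_0|=1$ such that it continues holomorphically to a neighborhood of $(0,t_0)$.
\end{itemize}
\end{thm}

\begin{proof}
Claim (a) follows from Lemma \ref{lem:Maillet} and Theorem \ref{thm:main}.

For (b), suppose such a continuation exists. By the identity theorem, its Taylor coefficients with respect to $s$ are the functions $H_n$. Cauchy's estimates then give a small closed disc $B$ centered at $t_0$ and a constant $C_1$ with $|P_n|\le C_1^n$ on $B$ for all $n\ge1$. Moreover, $|P_n(t)|\le(2/(1-\rho))^{pn}$ if $|t|\le\rho<1$.

Let $B'$ be the concentric disc of half the radius, and put $E=\overline{\D}\cup B'$. The complement of $E$ in the Riemann sphere is simply connected and is properly contained in the complement of $\overline\D$. By the Schwarz lemma, the logarithmic capacity of $E$ is greater than one. Choose $\rho<1$ such that $\rho B'\subset B$ and $\capa(\rho E)=\rho\capa(E)>1$. Then $|P_n|\le C_2^n$ on $\rho E$ for some constant $C_2$.

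A monic polynomial of degree $d$ has maximum modulus at least $\capa(\rho E)^d$ on $\rho E$ (see \cite[Section 5.5]{R}). The leading coefficient of $P_n$ is a nonzero integer, so
\[
\capa(\rho E)^{\deg P_n}\le C_2^n.
\]
Thus $\deg P_n$ grows at most linearly, and the series is rational by Theorem \ref{thm:main}. This is a contradiction.
\end{proof}

\section{A Filtration with Large Postulation Numbers}\label{sec:example}

It remains to see that the condition in Theorem \ref{thm:main} can fail. Take $c=3$, and denote the variables in column $j$ by $w_j,x_j,y_j$.

\begin{prop}
For $G=\{w_1^2y_1,\ w_1^2x_1,\ y_1x_2^2,\ x_1y_2^2\}$ and $n\ge2$, one has $a(A_n)=2^n-2n-4$. Hence the conclusions of Theorem \ref{thm:dichotomy} hold for this filtration.
\end{prop}

\begin{proof}
A \emph{factorization} is a vector $(u,v,g,h)\in\N_0^{4n}$. It represents the monomial
\[
\prod_{j=1}^n(w_j^2y_j)^{u_j}(w_j^2x_j)^{v_j}(y_jx_{j+1}^2)^{g_j}(x_jy_{j+1}^2)^{h_j}.
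\]
An integer vector $(u,v,g,h)$ represents $1$ if and only if
\[
u_j+v_j=0,\qquad v_j+h_j+2g_{j-1}=0,\qquad u_j+g_j+2h_{j-1}=0
\]
for $1\le j\le n+1$, where entries with an index outside $[n]$ are zero. Adding the last two equations gives $g+h=0$ by induction on $j$. So the solutions are the vectors
\[
(u_j,v_j,g_j,h_j)=(2\gamma_{j-1}-\gamma_j,\ \gamma_j-2\gamma_{j-1},\ \gamma_j,\ -\gamma_j)
\]
with integers $\gamma_j$ such that $\gamma_0=\gamma_n=0$. In particular, every monomial of $A_n$ has exactly one factorization whose part $g$ is lexicographically least. We call it \emph{minimal}. A factorization is not minimal if and only if there is a nonzero $\gamma$ as above whose first nonzero entry is positive and which satisfies
\begin{equation}\label{eq:constraints}
-u_j\le\gamma_j-2\gamma_{j-1}\le v_j\quad\text{and}\quad-h_j\le\gamma_j\le g_j\qquad\text{for all }j\in[n].
\end{equation}

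Define $\kappa_n=0$ and $\kappa_j=\min\{g_j,\lfloor(\kappa_{j+1}+u_{j+1})/2\rfloor\}$ for $j<n$. We claim that a factorization is minimal if and only if, for every $j$,
\begin{equation}\label{eq:minimal}
v_j=0\quad\text{or}\quad\kappa_j=0.
\end{equation}
Indeed, \eqref{eq:constraints} implies $\gamma_j\le\kappa_j$ by descending induction. So if the first nonzero entry $\gamma_k$ is positive, then $v_k\ge1$ and $\kappa_k\ge1$. Conversely, suppose $v_k\ge1$ and $\kappa_k\ge1$. Put $\gamma_j=0$ for $j<k$, put $\gamma_k=1$, and put $\gamma_{j+1}=\max\{0,2\gamma_j-u_{j+1}\}$ for $j\ge k$. Induction gives $0\le\gamma_j\le\kappa_j$. Hence $\gamma_n=0$, and \eqref{eq:constraints} holds.

Now let $0<t<1$. Choose the $4n$ entries of a factorization independently, each being at least $m$ with probability $t^m$. Then $P_n(t)$ is the probability that the factorization is minimal. Let $f_i(m)$ be the probability that \eqref{eq:minimal} holds for all $j\ge n-i$ and that $\kappa_{n-i}\ge m$. Define $\tilde f_i(m)$ in the same way, with $\kappa_{n-i}+u_{n-i}$ in place of $\kappa_{n-i}$. Then $P_n=f_{n-1}(0)$, and conditioning gives
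\begin{align*}
\tilde f_i(m)&=t^mf_i(0)+(1-t)\sum_{k=1}^mt^{m-k}f_i(k),\\
f_{i+1}(m)&=(1-t)\,t^m\tilde f_i(2m)\qquad\text{if }m\ge1,\\
f_{i+1}(0)&=f_i(0)-t^2\tilde f_i(2).
\end{align*}
The initial values are $f_0(0)=1$ and $f_0(m)=0$ for $m\ge1$. Thus $f_1(0)=1-t^4$ and $f_1(m)=(1-t)t^{3m}$ for $m\ge1$. We show that, for $i,m\ge1$,
\[
\deg f_i(m)=(2^{i+1}-1)m+2i-1\qquad\text{and}\qquad\deg f_i(0)=\deg f_i(1).
\]
This is true for $i=1$. If it is true for $i$ and $m\ge2$, then the summand with $k=m$ is the only one of highest degree in $\tilde f_i(m)$. So $\deg\tilde f_i(m)=(2^{i+1}-1)m+2i$, and the other two recursions give the statement for $i+1$.

We conclude that $\deg P_n=2^n+2n-4$. Subtracting $4n$ gives $a(A_n)$, and Theorem \ref{thm:main} shows that the series is not rational.
\end{proof}

\textbf{Future Directions.} Theorem \ref{thm:main} computes the equivariant Hilbert series once a linear bound on the postulation numbers is known. We do not know whether the existence of such a bound can be decided from $G$. It would also be interesting to know whether the bound follows if the presentation ideal is finitely generated up to shift, or if all the algebras $A_n$ are Cohen--Macaulay.

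The case of non-monomial algebras, also raised in \cite{MN2}, is not settled here. The proof of Theorem \ref{thm:main} uses monomials only to obtain Proposition \ref{prop:order}. So the criterion holds for every class of shift invariant algebras in which the Hankel determinants $\Delta_k$ vanish at $t=0$ to an order growing faster than $k^2$.

\end{document}
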